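# Gradings of cluster algebras beyond finite type: a growth dichotomy and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabowski classified the gradings of coefficient-free cluster algebras of finite type and counted the cluster variables in each degree. We extend this classification to all skew-symmetrizable cluster algebras of finite mutation type, and show that no further finite classification exists. For a connected exchange matrix, a non-zero grading takes finitely many values on cluster variables if and only if the matrix is mutation-finite. Otherwise the largest degree reachable in $t$ mutations is $\exp(\Theta(\varphi^t))$, where $\varphi$ is the golden ratio.

## 1. Introduction

Let $B=(b_{ij})$ be an $n\times n$ skew-symmetrizable integer matrix with connected diagram. A *grading* is a family of vectors $g_1,\dots,g_n\in\mathbb Z^d$ with $\sum_i b_{ik}g_i=0$ for all $k$. If we set $\deg x_i=g_i$, every cluster variable is homogeneous. Writing $[x]_+=\max(x,0)$, mutation at $k$ replaces $g_k$ by

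$$g_k'=-g_k+\sum_i[b_{ik}]_+\,g_i=-g_k+\sum_i[-b_{ik}]_+\,g_i. \tag{1}$$

A *degree* will mean the degree of a cluster variable. Its *multiplicity* $N(\lambda)$ is the number of cluster variables of degree $\lambda$. The grading is *balanced* if $N(\lambda)=N(-\lambda)$ for all $\lambda$.

Let $r$ be the corank of $B$. A grading is *universal* if the $g_i$ span a space of dimension $r$. Every grading is a $\mathbb Q$-linear image of a universal one. To classify gradings it therefore suffices to compute $N$ for one universal grading.

### Previous results

Grabowski [Gr] computed $N$ in finite type, with types $B$ and $C$ due to Booker-Price. He also showed that gradings of acyclic quivers are balanced. Grabowski and Pressland [GP] developed the categorical theory and noted that the Markov quiver has an unbalanced grading.

The most extensive results I know on degrees in infinite type are those of Booker-Price [BP]:

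- He analysed quivers of rank three.
- He gave a sufficient condition for infinitely many degrees, and applied it to matrix algebras and Grassmannians.
- He described gradings of surfaces by values at marked points, adapting Muller's endpoint grading [Mu], and worked out the annulus.
- He computed the degree sets of several exceptional mutation-finite quivers by machine. He determined the multiplicities for $X_7$. For $\tilde E_6,\tilde E_7,\tilde E_8$ he showed that certain multiplicities are infinite and conjectured that the others are finite.

To my knowledge, no criterion for finiteness of the degree set was known in arbitrary rank.

### New results

Let $D(t)$ be the largest norm of a degree in a seed at most $t$ mutations from the initial seed. Put $\varphi=(1+\sqrt5)/2$.

**Theorem A.** *Let $g$ be a non-zero grading of $B$.*

1. *If $B$ is mutation-finite, there are only finitely many degrees.*
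2. *If $B$ is mutation-infinite, there are constants $c,C>0$ such that*
$$\exp(c\varphi^t)\le D(t)\le\exp(C\varphi^t)\quad\text{for all large }t.$$

*Part 2 also holds in the presence of frozen variables. There it applies to every $\mathbb Z$-grading in which the frozen variables have degree $\ge0$ and some non-frozen cluster variable has non-zero degree.*

In case 1 we determine $N$ completely. We may assume that $B$ has infinite type and $n\ge3$, since connected $2\times2$ matrices have $r=0$. By [FeST1, FeST2, FeST3], such a mutation-finite $B$ comes from a triangulated surface or weighted orbifold $\mathcal O$, or has one of the exceptional types in part II below.

We need some notation for $\mathcal O$.

- Each orbifold point $o$ has an exponent $\kappa(o)\in\{1,2\}$. These correspond to the weights $2$ and $\frac12$ of [FeST3].
- $\hat S$ is the marked surface obtained by regarding orbifold points as punctures.
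- There is one basis vector $e_p$ for each puncture $p$ of $\mathcal O$. There is also one basis vector $e_c$ for each *even* boundary component $c$, that is, one with an even number of marked points.
- $W_c=\{\pm e_c\}$ if $c$ is even, and $W_c=\{0\}$ if $c$ is odd.
- $C_r=\{\pm e_u\pm e_v\ (u\ne v),\ \pm2e_u\}$ and $BC_r=C_r\cup\{\pm e_u\}$.

**Theorem B.** *Let $B$ be mutation-finite of infinite type, with $n\ge3$. A universal grading has exactly the following degrees and multiplicities.*

**I. Surfaces and orbifolds.** *The corank $r$ is the number of basis vectors above.*

*(a) Suppose $\mathcal O$ is closed with exactly one puncture $p$. The degrees are the $\kappa(o)e_p$ and, unless $\hat S$ is the four-punctured sphere, $2e_p$. All multiplicities are infinite.*

*Now exclude case (a).*

*(b) Suppose $\hat S$ is none of the surfaces in (c)–(e). The non-zero degrees form $BC_r$ if there is an odd boundary component or an orbifold point with $\kappa=1$. Otherwise they form $C_r$. Zero is a degree exactly when $\partial\mathcal O\ne\emptyset$. All multiplicities are infinite, except that $N(\pm2e_p)=1$ for the once-punctured annulus without orbifold points.*

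*(c) Suppose $\hat S$ is the four-punctured sphere. The degrees are $\pm e_p\pm e_q$ $(p\neq q)$ and $\pm\kappa(o)e_p$. All multiplicities are infinite.*

*(d) Suppose $\hat S$ is the twice-punctured disc, with $m$ points on its boundary $c$. The degrees of infinite multiplicity are $W_c\pm e_p$, $\kappa(o)W_c$, $0$ if $m\ge2$, and $\pm2e_c$ if $m\ge4$ is even. The degrees of multiplicity one are $\pm e_p\pm e_q$ if $\mathcal O$ has two punctures $p,q$, and $\pm2e_c$ if $m=2$ and no $\kappa(o)$ equals $2$.*

*(e) Suppose $\hat S$ is the unpunctured annulus, with boundaries $c,c'$. The degrees $W_c+W_{c'}$ have infinite multiplicity. A boundary $c$ with $m$ points contributes $m(m-1)$ further variables. If $m$ is even, $m^2/4$ of these have each of the degrees $\pm2e_c$. The rest have degree $0$.*

**II. Exceptional types.** *The types $E_6^{(1,1)}$, $X_6$, $G_2^{(\ast,+)}$ and $F_4^{(\ast,\ast)}$ have $r=0$. The others are given in the table. The two matrices of type $\tilde G_2$, and the two of type $\tilde F_4$, are distinguished by the absolute values of a primitive grading on a tree seed.*

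| Type | $r$ | Infinite multiplicity | Multiplicity one |
|---|---|---|---|
| $\tilde E_6,\ \tilde E_8$ | 1 | $0,\pm1$ | $\pm2$ |
| $\tilde E_7$ | 2 | $0,(\pm1,\pm1),(0,\pm2)$ | $(\pm2,0)$ |
| $E_7^{(1,1)}$ | 3 | $0$ and the roots of $C_3$ | none |
| $E_8^{(1,1)}$ | 2 | $0$ and the roots of $G_2$ | none |
| $X_7$ | 1 | $1,2$ | none |
| $\tilde G_2\ (3,0,1)$ | 1 | $0,\pm1,\pm3$ | $\pm2$ |
| $\tilde G_2\ (1,0,1)$ | 1 | $0,\pm1$ | $\pm2$ |
| $\tilde F_4\ (1,0,1,0,1)$ | 1 | $0,\pm1$ | $\pm2$ |
| $\tilde F_4\ (1,0,1,0,2)$ | 1 | $0,\pm1,\pm2$ | none |
| $G_2^{(\ast,\ast)}$ | 2 | the roots of $G_2$ | none |
| $F_4^{(\ast,+)}$ | 2 | $0$ and the roots of $BC_2$ | none |

The annulus, the rank-three quivers and $X_7$ were treated in [BP]. The first two rows determine the multiplicities left open there.

**Corollary C.** *Let $B$ be mutation-finite. If $B$ has type $X_7$ or comes from a once-punctured closed surface or orbifold, no non-zero grading is balanced. In all other cases every grading is balanced. If in addition $B$ is not affine, the non-zero universal degrees form a root system of rank $r$, possibly non-reduced.*

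## 2. Three elementary facts

**(F1)** By (1), the group generated by the degrees in a seed is the same for all seeds. Replacing $B$ by $-B$ changes neither the cluster variables nor their degrees.

**(F2)** Suppose mutations and a relabelling take $(B,g)$ to $(\pm B,Lg)$, with $L$ linear and invertible. Then $N(L\lambda)=N(\lambda)$. For example, if $B$ is bipartite, mutating at all sources and then at all remaining vertices gives $(B,-g)$. So $g$ is balanced.

**(F3)** Let $H=\operatorname{diag}(h_i)$ with all $h_i>0$. The map $(B,(g_i))\mapsto(HBH^{-1},(g_i/h_i))$ preserves the grading condition and commutes with mutation. For a suitable $H$, the matrix $HBH^{-1}$ is real and skew-symmetric, with entries $\operatorname{sgn}(b_{ij})\sqrt{|b_{ij}b_{ji}|}$. In particular, any two matrices with the same diagram are related by such a rescaling.

## 3. The mutation-infinite case

We prove Theorem A(2). Working coordinatewise, we may take $d=1$.

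If there are frozen vertices, complete the extended matrix to a square skew-symmetrizable rational matrix. By (F3), we may assume that this matrix is real and skew-symmetric, with real degrees $g_i$. Rescaling changes $D(t)$ by a bounded factor.

In all seeds, the degrees and the entries having a mutable index lie in a fixed finite union of sets $h\mathbb Z$. We call this property *discreteness*. The mutation rule for $i,j\ne k$ is
$$b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[b_{jk}]_+[b_{ki}]_+ .$$

### 3.1 The upper bound

Let $B_0,B_1,\dots$ be a mutation sequence. Let $M_t$ be the largest absolute value of an entry of $B_0,\dots,B_t$. Then $M_t\ge1$.

Under mutation at $k$, the entries $b_{lh}$ ($h\ne k$) of a row $l\ne k$ all weakly increase if $b_{lk}\ge0$. They all weakly decrease if $b_{lk}\le0$. Row and column $k$ only change sign. Hence, in each row of $B_t$, either all positive entries or all negative entries have absolute value at most $M_{t-1}$.

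Mutation at $l$ changes an entry outside row and column $l$ by at most the absolute value of the product of a positive and a negative entry of row $l$. Therefore
$$M_{t+1}\le M_t+M_tM_{t-1}\le 2M_tM_{t-1}.$$
Thus $\log(2M_t)=O(\varphi^t)$, uniformly in the sequence. By (1), a mutation of $B_t$ multiplies $\max_i|g_i|$ by at most $O(M_t)$. Summing logarithms gives $\log D(t)\le C\varphi^t$.

### 3.2 Runs along a heavy edge

Call a pair of mutable vertices a *heavy edge* if $|b_{ij}|>2$. Name its ends so that $\beta=b_{ij}>2$. A *step* consists of mutating at $j$ and then exchanging the names $i$ and $j$. Afterwards $b_{ij}=\beta$ again. A *run* is a sequence of steps.

Let $u_m$ be the value of $g_i$ after $m$ steps. At that moment $g_j=u_{m-1}$.

**Lemma 1.**

1. *Let $h\notin\{i,j\}$. If $h$ is adjacent to neither $i$ nor $j$, row $h$ never changes during the run. Otherwise $b_{hi}$ and $b_{jh}$ tend to $+\infty$.*
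2. *The entries $b_{hh'}$ with $h,h'\notin\{i,j\}$ are eventually constant.*
3. *Either $u_m=0$ for all large $m$, or $u_m$ is eventually monotone and tends to $+\infty$ or $-\infty$.*

*Proof.* The first assertion of 1 is clear. By the mutation rule, after $m$ steps we have $(b_{hi},b_{jh})=(c_m,c_{m+1})$, where
$$c_{m+1}+c_{m-1}=\beta[c_m]_+ .$$
Suppose this sequence is not identically zero. Four consecutive non-positive terms would all vanish, and would force the whole sequence to vanish. So infinitely many terms are positive.

If every positive term $c_m$ with $m\ge1$ had $c_{m-1}>c_m$, the whole sequence would be positive and strictly decreasing. This contradicts discreteness. Hence $c_m>0$ and $c_m\ge c_{m-1}$ for some $m$. From then on $c_{m+1}\ge(\beta-1)c_m$, which proves 1.

For large $m$, the only positive entry of column $j$ is therefore $b_{ij}$. This proves 2, and gives $u_{m+1}=\beta u_m-u_{m-1}$. So eventually $u_m=A\theta^m+A'\theta^{-m}$ with $\theta>1$. If $A=0$, discreteness forces $A'=0$. This proves 3. ∎

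Call the edge *expanding* if the second alternative in 3 holds.

**Lemma 2.** *Some seed has an expanding edge.*

*Proof.* Some seed has a heavy edge. Otherwise all the original integer matrices would satisfy $|b_{ij}b_{ji}|\le4$, and $B$ would be mutation-finite.

Let $V$ be the set of vertices lying on heavy edges. By Lemma 1(1), a long run along $\{i,j\}$ puts every mutable neighbour of $i$ or $j$ into $V$. It leaves the rows of non-neighbours unchanged, so no vertex leaves $V$. The mutable part stays connected under mutation. After finitely many runs, $V$ therefore contains every mutable vertex, and further long runs preserve this.

Suppose no seed has an expanding edge. For each mutable vertex in turn, perform a long run along a heavy edge containing it. Each run makes the degrees at both ends zero and changes no other degree. We reach a seed in which all mutable degrees vanish. Without frozen variables, this contradicts (F1).

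With frozen variables, suppose that in this seed a frozen vertex of positive degree is adjacent to a mutable vertex. Perform one more long run along a heavy edge through that mutable vertex. The grading condition at $j$ becomes
$$0=\beta g_i=\sum_{h\ne i,j}b_{jh}g_h .$$
All terms on the right are non-negative and one is positive, which is impossible. So no vertex of non-zero degree is adjacent to a mutable vertex. This persists under mutation, so all non-frozen cluster variables have degree $0$, contrary to hypothesis. ∎

### 3.3 Doubly exponential growth

The next definition is modelled on Warkentin's forks [Wa]. Call a triple $(i,j,k)$ of distinct mutable vertices *primed* if:

- **(P1)** $b_{ij}>2$ and $b_{ki}>2$;
- **(P2)** $b_{jh}\ge[b_{hi}]_+$ for all $h\ne i,j$;
- **(P3)** $b_{hk}\ge[b_{ih}]_+$ for all $h\ne i,k$;
- **(P4)** $g_i>0$ and $g_i\ge g_j,g_k$.

**Lemma 3.** *After possibly replacing $g$ by $-g$, some seed has a primed triple.*

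*Proof.* Take an expanding edge, with the sign of $g$ chosen so that $u_m\to+\infty$. Since $B$ is mutation-infinite, $n\ge3$. So some other mutable vertex $f$ is adjacent to the edge.

After a long run we have $b_{jh},b_{hi}\ge0$ for all $h\ne i,j$, and $b_{jf},b_{fi}>\beta$. Now mutate at $f$. We claim that $(f,j,i)$ is primed. Condition (P1) is clear. For $h\notin\{f,i,j\}$,
$$b'_{jh}=b_{jh}+b_{jf}[b_{fh}]_+\ge[b'_{hf}]_+,\qquad b'_{hi}=b_{hi}+[b_{hf}]_+b_{fi}\ge[b'_{fh}]_+ .$$
Also $b'_{ji}=b_{jf}b_{fi}-\beta\ge\max(b_{jf},b_{fi})$. These inequalities give (P2) and (P3).

By (1) and Lemma 1(2), $g'_f=b_{fi}u_m+O(1)$. For large $m$ this exceeds $u_m$, and $u_m>u_{m-1}>0$. This gives (P4). ∎

**Lemma 4.** *If $(i,j,k)$ is primed in $B$, then $(j,k,i)$ is primed in $B^\ast=-\mu_j(B)$. Moreover,*
$$b^\ast_{jk}=b_{jk},\qquad b^\ast_{ki}\ge(b_{ij}-1)b_{jk},\qquad g^\ast_j\ge(b_{ij}-1)g_i .$$

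*Proof.* By (P2), the only positive entry of column $j$ is $b_{ij}$. Row and column $j$ of $B^\ast$ equal those of $B$. For $h,h'\ne i,j$ we have $b^\ast_{hh'}=-b_{hh'}$ and
$$b^\ast_{hi}=b_{ij}b_{jh}-b_{hi}\ge(b_{ij}-1)b_{jh}\ge b_{jh}\ge0. \tag{2}$$
Also $b_{jk}\ge b_{ki}$ by (P2), and $b_{jk}\ge b_{ij}$ by (P3). We check the four conditions for $(j,k,i)$.

- (P1): $b^\ast_{jk}=b_{jk}>2$ and $b^\ast_{ij}=b_{ij}>2$.
- (P2): for $h\notin\{i,j,k\}$ we have $b^\ast_{kh}=b_{hk}\ge0=[b^\ast_{hj}]_+$. For $h=i$, (2) gives $b^\ast_{ki}\ge b_{jk}\ge b^\ast_{ij}$.
- (P3): this is (2).
- (P4): $g_j^\ast=b_{ij}g_i-g_j\ge(b_{ij}-1)g_i>g_i\ge g_k$. ∎

Now iterate Lemma 4. By (F1), the sign changes do not affect degrees. Let $a_m$ be the entry between the first two vertices of the triple after $m$ iterations. Then $a_m>2$ and $a_{m+2}\ge(a_m-1)a_{m+1}$. Hence
$$a_{m+2}-1\ge(a_m-1)(a_{m+1}-1).$$
The positive numbers $\log(a_m-1)$ therefore grow at least like a positive multiple of $\varphi^m$. Iteration $m+1$ produces a degree at least $a_m-1$ times the original $g_i$. This proves the lower bound, and with it Theorem A(2). ∎

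## 4. Surfaces and orbifolds

We use the geometric model of [FST, FT, FeST3]. Call an arc of $\hat S$ *admissible* if it does not cut out a once-punctured monogon. A *tagged arc* of $\mathcal O$ is an admissible arc with at most one end at an orbifold point. Each end at a puncture of $\mathcal O$ is tagged plain or notched, and the two ends of a loop have the same tag.

Cluster variables are in bijection with tagged arcs. The exception is case (a), where they are in bijection with the plain ones.

After changing all tags at suitable punctures, and up to a common factor, each exchange relation has one of the forms
$$x_\gamma x_{\gamma'}=\lambda_1\lambda_3+\lambda_2\lambda_4,\qquad x_\gamma x_{\gamma'}=\lambda_1+\lambda_2,\qquad x_\gamma x_{\gamma'}=\lambda_1^{\kappa(o)}+\lambda_2^{\kappa(o)}. \tag{3}$$
In the first, $\gamma$ and $\gamma'$ are the diagonals of a quadrilateral. In the second, they join the two vertices of a digon to a puncture inside it, with opposite tags. In the third, they join the two vertices of a digon to an orbifold point $o$ inside it.

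The $\lambda_i$ are attached to the sides as follows:

- a side that is an admissible arc gives its cluster variable;
- a boundary segment gives $1$;
- a loop around one puncture gives the product of the two tagged radii;
- a loop around one orbifold point $o'$ gives the radius raised to the power $2/\kappa(o')$.

### 4.1 The degree formula

Give each end of an arc a weight.

- An end at a puncture $p$ has weight $e_p$ if plain, and $-e_p$ if notched.
- The points of an even boundary component $c$ have weights $e_c$ and $-e_c$ alternately.
- The points of an odd boundary component have weight $0$.

Define
$$\deg\gamma=\begin{cases}w+w'&\text{if the ends of }\gamma\text{ have weights }w,w',\\ \kappa(o)\,w&\text{if }\gamma\text{ joins }o\text{ to an end of weight }w.\end{cases}\tag{4}$$
This is the endpoint grading of [Mu, BP], adapted to tags and orbifold points.

For each of the four kinds of side, $\deg\lambda_i$ is the sum of the weights of its ends. Hence all relations (3) are homogeneous. Changing the tags at $p$ only replaces $e_p$ by $-e_p$. So (4) is a grading, and it gives the degree of every cluster variable.

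### 4.2 Counting arcs

Since $B$ has infinite type and $n\ge3$, the surface $\hat S$ is neither a disc with at most one puncture nor a sphere with at most three.

**Lemma 5.** *Two marked points $a,b$ of $\hat S$, possibly equal, are joined by infinitely many admissible arcs, except in the following cases.*

1. *$\hat S$ is the unpunctured annulus and $a,b$ lie on one boundary component. A component with $m$ points carries $m(m-1)$ such arcs in total.*
2. *$\hat S$ is the twice-punctured disc, and $a=b$ or both points are punctures. There is one arc between the punctures and no admissible loop at a puncture. There is one admissible loop at each boundary point, unless there is only one boundary point, in which case there is none.*
3. *$\hat S$ is the once-punctured annulus and $a=b$ is the puncture. There is one such loop.*
4. *$\hat S$ is the four-punctured sphere and $a=b$. There is no admissible loop.*

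*Proof.* It suffices to find one admissible arc from $a$ to $b$ that essentially crosses a simple closed curve bounding neither a disc nor a once-punctured disc. Dehn twists about the curve then give infinitely many arcs. In positive genus, take an arc crossing a non-separating curve once.

Assume genus $0$, and call the punctures and boundary components *holes*.

Suppose $a$ lies on a boundary component $c$, and use the curve parallel to $c$. If $b\notin c$, any arc from $a$ to $b$ works. If $b\in c$, take an arc dividing the other holes into two non-empty sets. When $a=b$, the set inside the monogon must not be a single puncture. Such an arc exists outside cases 1 and 2.

Suppose $a$ and $b$ are punctures and there are at least four holes. Then every arc from $a$ to $b$ essentially crosses a curve with at least two holes on each side. For $a\neq b$, take such a curve separating $a$ from $b$. For a loop, take a curve enclosing one hole from each side of the loop. An admissible loop exists exactly when the other holes can be split into two non-empty sets, neither a single puncture. This fails only in case 4.

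If $a,b$ are punctures and there are three holes, we are in case 2 or 3.

Finally, in cases 1–3 an arc is determined by its ends and by the way it divides the remaining marked points and holes. This gives the stated counts. ∎

Substituting Lemma 5 in (4) gives the lists (a)–(e). For (e), an arc with both ends on $c$ is determined by a starting point and a length $\ell\in\{2,\dots,m\}$ along $c$. Its degree is non-zero exactly when $m$ and $\ell$ are even. This gives $m^2/4$ arcs of each sign.

### 4.3 Universality

In each list the degrees span the space with basis $\{e_p,e_c\}$. For a surface, the corank is the number of punctures plus the number of even boundary components [FST, Theorem 14.3]. So (4) is universal for surfaces.

For an orbifold, (F3) lets us compute the corank with all $\kappa(o)=1$. Replace each arc ending at an orbifold point by its plain and notched versions. This gives a tagged triangulation of $\hat S$. By (3), a $\mathbb Q$-valued grading of $\mathcal O$ lifts to a grading of $\hat S$ that agrees on each such pair. By the surface case, the lift is given by a linear functional, and this functional kills every $e_o$. So the corank is at most the number of vectors $e_p,e_c$.

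This proves Theorem B(I). ∎

## 5. Exceptional skew-symmetric types

### 5.1 Coranks

The quiver $X_7$ consists of three triangles $z\to a_i\rightrightarrows b_i\to z$. The quiver $X_6$ consists of two such triangles and a leaf attached to $z$. The grading equations at $a_i$ and $b_i$ give $g_z=2g_{a_i}=2g_{b_i}$.

In $X_6$ the equation at the leaf forces $g_z=0$, and then $g=0$. In $X_7$ we get $r=1$, and [BP] shows that the degrees are $1$ and $2$, both of infinite multiplicity.

Let $T(p_1,\dots,p_\ell)$ be the quiver with a double arrow $a\rightrightarrows b$, arrows $b\to c_{i,1}\to a$, and arms $c_{i,1}\to\dots\to c_{i,p_i-1}$. The equations at $a$ and $b$ say that
$$g_a=g_b=\tfrac12\sum_i g_{c_{i,1}}.$$
The remaining equations are then those of the disjoint arms, which have types $A_{p_i-1}$. So **the corank is the number of even $p_i$**.

The relevant weights are as follows [BG, KG]:

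- *domestic:* $(2,2,2)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, giving $\tilde D_4,\tilde E_6,\tilde E_7,\tilde E_8$;
- *tubular:* $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, giving $D_4^{(1,1)},E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$.

In particular $E_6^{(1,1)}$ has $r=0$. The two $D$ types are needed in Section 6.

### 5.2 Degrees of sheaves

Let $\mathbb X$ be a weighted projective line with one of these weight sequences. Write $\langle\ ,\ \rangle$ for its Euler form and $\mathcal C$ for its cluster category. Let $S_{ij}$, for $j\in\mathbb Z/p_i$, be the simple sheaves at the $i$th weighted point. Index them so that $\tau S_{ij}=S_{i,j-1}$ and $\operatorname{Hom}(\mathcal O_{\mathbb X},S_{i0})\neq0$.

We use the following known results.

- Cluster variables are in bijection with indecomposable rigid sheaves, and exchange relations come from exchange triangles in $\mathcal C$. See [CK] for the domestic case and [BG, Theorem 1.1] for the tubular case.
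- The quiver $T(p)$ belongs to the "squid" cluster-tilting object. Its summands are $\mathcal O_{\mathbb X}$, $\mathcal O_{\mathbb X}(\vec c)$ and the torsion sheaves with top $S_{i0}$ of lengths $p_i-1,\dots,1$; see [BKL2].
- Every class $x$ of positive rank with $\langle x,x\rangle=1$ is the class of an indecomposable bundle. In the domestic case this bundle is rigid. In the tubular case it lies in a tube of bundles, and is rigid exactly when its quasi-length is less than the period of the tube. Conversely, every indecomposable rigid sheaf has $\langle E,E\rangle=1$. See [GL, LM] and [BG, §2].

Put $n_{ij}=\langle E,S_{ij}\rangle$. Each row sum $\sum_jn_{ij}$ equals $\rho=\operatorname{rk}E$. Define
$$\deg E=\sum_{p_i\text{ even}}\Big(\sum_j(-1)^jn_{ij}\Big)e_i .\tag{5}$$

The following additivity argument comes from [BKL1]. We have
$$\operatorname{Hom}_{\mathcal C}(E,S)=\operatorname{Hom}(E,S)\oplus\operatorname{Ext}^1(E,\tau^{-1}S).$$
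So the $i$th coordinate of (5) equals $\sum_j(-1)^j\dim\operatorname{Hom}_{\mathcal C}(E,S_{ij})$. The suspension of $\mathcal C$ is $\tau$. Applying $\operatorname{Hom}_{\mathcal C}(-,S_{i0})$ to a triangle thus gives a periodic exact sequence of even period $3p_i$. Its alternating sum of dimensions vanishes, so (5) is additive on triangles.

Hence (5) is a grading and gives the degree of every cluster variable. On $T(p)$ it has $g_{c_{i,1}}=2e_i$ for even $p_i$, and $g_a=g_b=\sum e_i$. It is therefore universal.

An indecomposable torsion sheaf has degree $0$ or $\pm2e_i$. If $p_i=2$, the only indecomposable rigid sheaves at the $i$th point are the two simples, of degrees $2e_i$ and $-2e_i$.

### 5.3 Degrees of bundles

Let $\delta$ be the class of an ordinary point. Write a class as
$$x=\rho[\mathcal O_{\mathbb X}]+\sum_{i}\sum_{j=1}^{p_i-1}a_{ij}[S_{ij}]+m\delta .$$
Then
$$(n_{i0},\dots,n_{i,p_i-1})=(\rho-a_{i1},\ a_{i1}-a_{i2},\ \dots,\ a_{i,p_i-1}),$$
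$$\langle x,x\rangle=\rho^2+\sum_i\Big(\sum_j a_{ij}^2-\sum_j a_{ij}a_{i,j+1}-\rho a_{i1}\Big),$$
where $a_{i,p_i}=0$. So every integer array with all row sums equal to $\rho$ occurs, and $2\langle x,x\rangle=\sum n_{ij}^2-(\ell-2)\rho^2$.

Put $\chi=\sum 1/p_i-(\ell-2)$. This is positive in the domestic case and zero in the tubular case. The equation $\langle x,x\rangle=1$ becomes
$$\sum_{i,j}\big(n_{ij}-\rho/p_i\big)^2+\chi\rho^2=2. \tag{6}$$

Call a row *level* if its entries differ by at most one. For fixed $\rho$, level rows minimise the sum of squares. Any other row exceeds the minimum by at least $2$, because $\sum_j n_{ij}^2\equiv\rho\pmod 2$. A solution of (6) with $\rho>0$ is therefore of one of two kinds.

**First kind: some row is not level.** Then $\chi=0$ and every $p_i$ divides $\rho$. The array differs from $(\rho/p_i)$ by one $+1$ and one $-1$ in a single row. Its degree is $0$ or $\pm2e_i$, and $0$ is impossible for $(2,2,2,2)$. In tubular type, every $\pm2e_i$ occurs with $\rho=\operatorname{lcm}(p_i)$.

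**Second kind: all rows are level.** The $i$th coordinate of the degree is the sum of $(-1)^j$ over a subset of $\mathbb Z/p_i$ of size $\rho\bmod p_i$. The possibilities are:

| Weights | $\rho$ odd | $\rho$ even |
|---|---|---|
| $(2,2,2)$ | $(\pm1,\pm1,\pm1)$ | $0$ |
| $(2,3,3)$, $(2,3,5)$ | $\pm1$ | $0$ |
| $(2,3,4)$ | $(\pm1,\pm1)$ | $0,\ (0,\pm2)$ |
| $(2,2,2,2)$ | $(\pm1,\pm1,\pm1,\pm1)$ | no solution |
| $(2,4,4)$ | $(\pm1,\pm1,\pm1)$ | $(0,y,z)$ with $y,z\in\{0,\pm2\}$ |
| $(2,3,6)$ | $(\pm1,\pm1),\ (\pm1,\pm3)$ | $0,\ (0,\pm2)$ |

Every level array solves (6) if $\rho=1$, if $\rho=2$ and $\ell=3$, or if $\rho=3$ and the weights are $(2,3,6)$. These arrays realise all entries of the table.

All the solutions just exhibited have $\rho\le\operatorname{lcm}(p_i)$. We claim that they are classes of rigid bundles. Only the tubular case needs proof. Let $h$ be the sum of the classes of the quasi-simples in the tube. It is $\tau$-invariant, so its rows are constant. Hence $\langle h,h\rangle=0$, and $\operatorname{rk}h$ is a positive multiple of $\operatorname{lcm}(p_i)$. A non-rigid object of the tube with $\langle E,E\rangle=1$ has quasi-length greater than the period. Its rank therefore exceeds $\operatorname{rk}h$, which proves the claim.

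Finally, the twists $E(m\vec c)$ of a rigid indecomposable bundle are pairwise non-isomorphic and have the same array. So every degree of such a bundle has infinite multiplicity.

Combining bundles and torsion sheaves gives the four $E$ rows of Theorem B(II).

- For $(2,4,4)$, the non-zero degrees form $C_3$ in the basis $(1,0,0),(0,1,1),(0,1,-1)$.
- For $(2,3,6)$, they form $G_2$ for the quadratic form $3x^2+y^2$. The short roots are $(\pm1,\pm1),(0,\pm2)$. The long roots are $(\pm1,\pm3),(\pm2,0)$.

## 6. Exceptional non-skew-symmetric types

Each remaining diagram is obtained by identifying $w$ equal arms of a quiver $T(p)$:

| Diagram | $\tilde G_2$ | $\tilde F_4$ | $G_2^{(\ast,+)}$ | $F_4^{(\ast,\ast)}$ | $G_2^{(\ast,\ast)}$ | $F_4^{(\ast,+)}$ |
|---|---|---|---|---|---|---|
| $p$ | $(2,2,2)$ | $(2,3,3)$ | $(3,3,3)$ | $(3,3,3)$ | $(2,2,2,2)$ | $(2,4,4)$ |
| $w$ | 3 | 2 | 3 | 2 | 3 | 2 |

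These are unfoldings [FeST2, §6]; see also [KG]. That is, every mutation sequence of the folded matrix lifts to a sequence of mutations at orbits of the arm-permuting automorphism $\sigma$. Every folded cluster variable is thus obtained from an unfolded one by identifying the initial variables in each orbit.

Folded gradings are the $\sigma$-invariant gradings. So a folded universal degree is obtained from (5) by adding the coordinates of the identified arms. In particular, $G_2^{(\ast,+)}$ and $F_4^{(\ast,\ast)}$ have $r=0$.

Each diagram carries two matrices: the *first*, just described, and a *second*. By (F3), degrees for the second are obtained by multiplying the degrees at folded vertices by $w$. Hence both matrices have finitely many degrees.

**Lemma 6.** *Suppose $B$ is mutation-finite and has finitely many degrees. If a vertex $v$ of some seed lies in a full subdiagram that is an affine tree, then $N(g_v)=\infty$.*

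*Proof.* By mutating at sinks and sources of the tree other than $v$, we may make the tree bipartite. Let $\mu$ be the mutation at all its sources, followed by the mutation at all its other vertices. The map $\mu$ permutes the finitely many pairs mutation-equivalent to $(B,g)$. So some power $\mu^s$ fixes $(B,g)$.

The variables at $v$ in the seeds obtained by $\mu^{sm}$, for $m\ge0$, all have degree $g_v$. Setting the variables outside the tree equal to $1$ turns them into variables of a bipartite belt of infinite type. These are pairwise distinct [FZ, Theorem 8.8]. ∎

### Types $\tilde G_2$ and $\tilde F_4$

These gradings are balanced by (F2). By Lemma 6, each degree in a tree seed has infinite multiplicity. Solving the grading equations on the tree gives the four vectors listed in Theorem B.

*First $\tilde G_2$ matrix.* The tree degrees are $(3,0,1)$ up to signs. Projecting the degrees for $(2,2,2)$ gives $\{0,\pm1,\pm2,\pm3\}$. The only variables projecting to $2$ are the three at the vertices $c_{i,1}$, and these are identified. So $N(2)=N(-2)=1$.

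*Second $\tilde G_2$ matrix.* After division by $3$, the tree degrees are $(1,0,1)$ up to signs, and the folded $T$-seed has degrees $(1,1,2)$. This matrix unfolds to the tree $\tilde E_6$ with its rotation [FeST2, §6]. So all degrees lie in $\{0,\pm1,\pm2\}$, and $N(\pm2)=1$.

*First $\tilde F_4$ matrix.* The tree degrees are $(1,0,1,0,1)$ up to signs, and $2$ occurs in the folded $T$-seed. The unfolding has type $\tilde E_6$, so the same conclusion holds.

*Second $\tilde F_4$ matrix.* In $\tilde E_6$ each of the degrees $\pm2$ occurs only once. Neither can therefore occur at a folded vertex of the first matrix. After rescaling, all degrees still lie in $\{0,\pm1,\pm2\}$. The tree degrees are now $(1,0,1,0,2)$ up to signs, so all five multiplicities are infinite.

### Type $G_2^{(\ast,\ast)}$

The degrees for $(2,2,2,2)$ project onto the twelve roots of $G_2$ listed in §5.3. The folded seed has vertices $a,b,c$ and a folded vertex $v$, with
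$$g_a=g_b=(1,3),\qquad g_c=(2,0),\qquad g_v=(0,2).$$

- Mutating at $c,a,b$ in this order returns the same matrix up to relabelling. It acts on degrees by $(x,y)\mapsto(-x,y)$.
- Mutating at $c,v$ gives $-B$. It acts by the reflection that fixes $(1,3)$ and sends $(0,2)$ to $(1,1)$.

These two reflections generate the Weyl group of $G_2$. After mutation at $c$ alone, the vertices $c,b,v$ form a $\tilde G_2$ tree carrying roots of both lengths. By Lemma 6 and (F2), all twelve roots have infinite multiplicity.

In every seed, the three non-folded vertices carry projections of $\sigma$-invariant degrees, which are long roots. The long roots generate a proper sublattice. By (F1), the vertex $v$ therefore always carries a short root.

For the second matrix, the short roots are multiplied by $3$. This again gives a root system $G_2$, and the same mutation sequences show that all multiplicities are infinite.

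### Type $F_4^{(\ast,+)}$

Put $\varepsilon_1=(1,0)$ and $\varepsilon_2=(0,2)$. In this basis, the degrees for $(2,4,4)$ project onto $BC_2\cup\{0\}$. The folded seed has vertices $a,b,c$ and a folded arm $v_1\to v_2\to v_3$, with
$$g_a=g_b=\varepsilon_1+\varepsilon_2,\qquad g_c=2\varepsilon_1,\qquad (g_{v_1},g_{v_2},g_{v_3})=(\varepsilon_2,0,\varepsilon_2).$$
After mutation at $v_1$, the path $a,c,b,v_2,v_3$ is an $\tilde F_4$ tree. So $N(0)=\infty$.

Now start again from the folded seed and mutate at $v_2,v_1,c,a,c$ in this order. The result consists of two oriented squares with a common edge:
$$a\to b\to v_3\to v_1\to a,\qquad a\to c\to v_2\to v_1\to a.$$
The edges between $\{a,b,c\}$ and $\{v_1,v_2,v_3\}$ have weight $2$, and the others have weight $1$. The degrees are
$$g_a=2\varepsilon_2,\qquad g_b=g_c=g_{v_1}=\varepsilon_1+\varepsilon_2,\qquad g_{v_2}=g_{v_3}=\varepsilon_2.$$
Deleting $a$ or $v_1$ leaves an affine path. So these three degrees have infinite multiplicity.

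Mutating at $b,c,v_1$ reverses all arrows and changes the sign of $\varepsilon_1$. Mutating at $a,v_2,v_3$ reverses all arrows and exchanges $\varepsilon_1$ with $\varepsilon_2$. By (F2), every root of $BC_2$ has infinite multiplicity.

The permutation $(a\,v_1)(b\,v_3)(c\,v_2)$ takes the first matrix of this diagram to the negative of the second. So the same answer holds for both matrices. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem A(1) and Corollary C

In finite type there are finitely many cluster variables. In infinite type, every list in Theorem B is finite. Every grading is a linear image of a universal one, so Theorem A(1) follows.

In case I(a) and in type $X_7$, we have $r=1$ and all universal degrees are positive. So no non-zero grading is balanced. Every other distribution in Theorem B is symmetric under $\lambda\mapsto-\lambda$, as are the finite-type distributions [Gr]. Linear images inherit this symmetry.

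Cases I(d) and I(e) and the types $\tilde E,\tilde F,\tilde G$ are affine. The non-zero degrees form root systems in case I(b) and in the remaining exceptional types. In case I(c) they form $D_4$, $B_3$, $C_3$, $B_2$, $C_2$ or $BC_2$. In finite type with $r>0$, the lists of [Gr] give $A_1$, $BC_1$ or $A_2$. ∎
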